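\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\xL}{{\rm L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{f_{\beta}}
\newcommand{\hf}{\widehat{f_{\beta}}}
\newcommand{\hfm}{\widehat{f_{\beta}^{-}}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hs}{\widehat{\sigma}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\title{A short proof of the adaptive rates of needlet thresholding in the random coefficients binary choice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

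\begin{abstract}
One observes $X$ and the sign of $X^\top\beta$, for independent random unit vectors $X$ and $\beta$, and wishes to recover the density of $\beta$.
Gautier and Le Pennec bounded the $\xL^p$ risks, over Besov bodies, of a needlet estimator with data-driven thresholds.
We give a short proof of their theorem which treats all $1\le p\le\infty$ together, using Bernstein's inequality, one union bound, and geometric series.
The proof also removes a logarithmic factor from the bounds and allows smaller thresholds for the sup-norm loss.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}
Binary choice models with random coefficients describe a population whose members face two alternatives and differ in their tastes. When utility is linear, only the directions of the vector of covariates and of the vector of tastes affect the decision. The model then reads
\begin{equation}\label{model}
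Y={\rm sign}\left(X^\top\beta\right),
\end{equation}
with $X$ and $\beta$ on the unit sphere $\Sd$ of $\mathbb{R}^d$, $d\ge2$. The data are $n\ge2$ independent copies $(x_i,y_i)$ of $(X,Y)$. We write $\sigma$ for the surface measure and $H^+=\{x\in\Sd:\ x_1\ge0\}$.

\begin{assumption}\label{ass}
\begin{enumerate}[\textup{(}{A}1\textup{)}]
\item $X$ and $\beta$ are independent, with densities $f_X$ and $\fb$ relative to $\sigma$,
\item $\fb(x)\fb(-x)=0$ almost everywhere,
\item $f_X$ is known, vanishes outside $H^+$, and $B_X=\|1/f_X\|_{\xL^\infty(H^+)}$ is finite.
\end{enumerate}
\end{assumption}

The nonparametric model is studied in \cite{IT}, and a linear estimator of $\fb$, tuned to a known smoothness, in \cite{GK}. Needlet thresholding is applied to densities on the sphere in \cite{BKMP} and to deconvolution in \cite{KPNP}. Thresholds built from empirical variances are analyzed in \cite{RRT}, for densities on the line and the $\xL^2$ loss. Gautier and Le Pennec \cite{GLP} use needlets and thresholds of this type in model \eqref{model}. Their main result, Theorem 9, states that the estimator adapts to all Besov bodies $B^s_{r,q}(M)$ with $s>(d-1)/r$, for all $\xL^p$ losses. Its proof splits the error on each coefficient into four terms by means of auxiliary thresholds. It then derives moment and maximal inequalities, assembles one oracle inequality for $p<\infty$ and another for $p=\infty$, and evaluates each of them over Besov bodies.

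This paper proves the theorem, for the same estimator, without these steps. The point is that the thresholds $T$, which involve a tuning constant $\gamma$, are safer than the original proof records. There, the noise on a coefficient is shown to exceed $T/2$ with probability at most $3n^{-\gamma}$. But hard thresholding only needs the noise to stay below a fixed fraction of $T$, and we show that it exceeds $19T/20$ with probability $O(n^{-7\gamma/2})$. This pays for a union bound over all coefficients and for a trivial bound on the exceptional event, with no need to increase $\gamma$. What remains is a deterministic interpolation inequality.

The tools are classical. Reducing thresholding to a deterministic problem on one event is the method of \cite{Don,DJKP} in Gaussian noise, and Lemma \ref{linterp} is a version of the bounds on moduli of continuity in \cite{DJKP}. For its borderline case we use the pointwise device of Hedberg \cite{Hed}, in the dyadic form known as Oru's lemma (see \cite{BM}). Obtaining an empirical Bernstein inequality from the usual one, applied to a variable and to its square, follows \cite{AMS} (see also \cite{MP}). Our contribution is the calibration which lets this method reach the expected risk under the hypotheses of \cite{GLP}. The results are stated in Section \ref{s5} and proved in the appendix.

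\section{Preliminaries}\label{s2}
We write $\wedge$ and $\vee$ for minimum and maximum, $\|\cdot\|_p$ for the norm of $\xL^p(\Sd)$, $\langle f,g\rangle=\int fg\,d\sigma$, and $f^-(x)=(f(x)-f(-x))/2$. Set
\[
m=d-1,\qquad \nu=d/2,\qquad \kappa=\nu+m/2=m+1/2 .
\]
The constants implied by $\lesssim$, $\gtrsim$, and $\simeq$ depend only on $d$, the needlet system, and the parameters $p,r,s,\gamma,c_0$ introduced below. They never depend on $n$, $M$, $f_X$, or $\fb$. Apart from Bernstein's inequality, this section lists all the results that the proof quotes.

\subsection{Harmonic analysis}
The spaces $H^{k,d}$ of spherical harmonics of degree $k$ are mutually orthogonal, and their elements have the parity of $k$. By the addition formula, the kernel $L_k$ of the projector onto $H^{k,d}$ satisfies
\begin{equation}\label{eadd}
\|L_k(x,\cdot)\|_\infty=\|L_k(x,\cdot)\|_2^2=\frac{\dim H^{k,d}}{\sigma(\Sd)}\lesssim(k+1)^{m-1}.
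\end{equation}

\subsection{The operator}
Let $\cK f(x)=\int{\rm sign}(x^\top y)f(y)\,d\sigma(y)$, so that $\E[Y|X]=\cK\fb(X)$. The kernel is symmetric and $\cK f$ is odd. By the Funk--Hecke formula (see \cite{Rubin,GK}), for odd $k$ the operator acts on $H^{k,d}$ as multiplication by
\begin{equation}\label{eeig}
\lambda_k=(-1)^{(k-1)/2}\,\frac{2\pi^{d/2-1}\,\Gamma(k/2)}{\Gamma((k+d)/2)},\qquad\text{so that}\quad|\lambda_k|\simeq k^{-\nu}.
\end{equation}

\subsection{Needlets}
We use the needlets of \cite{NPW}, indexed as in \cite{GLP}. Level $0$ consists of one positive constant function. For $j\ge1$,
\[
\psi_{j,\xi}=\omega(j,\xi)\sum_{k}b\left(\frac{k}{2^{j-1}}\right)L_k(\xi,\cdot),\qquad \xi\in\Xi_j .
\]
Here $0\le b\le1$ is a smooth Littlewood--Paley window supported in $[1/2,2]$, and the quadrature nodes and weights satisfy $|\Xi_j|\lesssim2^{jm}$ and $0<\omega(j,\xi)\lesssim2^{-jm/2}$. For $s>0$, $1\le r\le\infty$, and $0<q\le\infty$, the Besov body $B^s_{r,q}(M)$ is defined by
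\[
\|f\|_{B^s_{r,q}}=\left\|\left(2^{j(s+m/2-m/r)}\left\|(\langle f,\psi_{j,\xi}\rangle)_{\xi\in\Xi_j}\right\|_{\ell^r}\right)_{j\ge0}\right\|_{\ell^q}\le M .
\]
We need three standard properties (see \cite{NPW} and Sections 2 and 3 of \cite{BKMP}).
\begin{enumerate}[\textup{(}{N}1\textup{)}]
\item For $1\le p\le\infty$ and all real $(c_\xi)$, $\big\|\sum_{\xi\in\Xi_j}c_\xi\psi_{j,\xi}\big\|_p\lesssim2^{jm(1/2-1/p)}\|(c_\xi)\|_{\ell^p}$.
\item An integrable $f$ with mean zero equals $\sum_{j\ge1}\sum_{\xi\in\Xi_j}\langle f,\psi_{j,\xi}\rangle\psi_{j,\xi}$ as a distribution.
\item $\|f\|_{B^s_{r,q}}$ is equivalent to $\|f\|_r+\|(2^{js}E_{2^j}(f)_r)_{j\ge0}\|_{\ell^q}$, where $E_N(f)_r$ is the $\xL^r$ distance from $f$ to the polynomials of degree at most $N$.
\end{enumerate}

\section{Identification of $\fb$}\label{s3}
The operator $\cK$ sees only the odd part of $\fb$. This is enough, because (A2) and $\fb\ge0$ give $\fb=2(\fb^-\vee0)$. Any estimator $\hfm$ of the odd part thus provides $\hf=2(\hfm\vee0)$, and almost everywhere
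\begin{equation}\label{eplug}
\big|\hf-\fb\big|\le2\big|\hfm-\fb^-\big| .
\end{equation}
We denote by $\mathcal{D}$ the set of densities which satisfy (A2).

\section{The dense and sparse zones}\label{s4}
Fix $1\le p,r\le\infty$, $0<q\le\infty$, and $s>m/r$. Let $\theta=1$ if $r\ge p$ and $\theta=r/p$ otherwise, and set
\[
\eta=\theta s-(1-\theta)\kappa .
\]
For $p<\infty$, $\eta$ has the sign of $s-p\kappa(1/r-1/p)$. The zones and exponents of \cite{GLP} are therefore:
\begin{enumerate}[(1)]
\item the \emph{dense zone}, where $\eta>0$, or $\eta=0$ and $q\le r$, with $\displaystyle\mu=\frac{s}{s+\kappa}$;
\item the \emph{sparse zone}, where $\eta<0$, with $\displaystyle\mu=\frac{s-m(1/r-1/p)}{s+\kappa-m/r}$.
\end{enumerate}
In both zones $0<\mu<1$. When $p=\infty$ the second formula is always valid, since the two agree at $p=r=\infty$.

\section{Adaptive estimation by needlet thresholding}\label{s5}
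\subsection{Estimation of the needlet coefficients}
Let $\beta_{j,\xi}=\langle\fb^-,\psi_{j,\xi}\rangle$. This vanishes for $j=0$, so we only consider $j\ge1$. Define
\[
\varphi_{j,\xi}=\omega(j,\xi)\sum_{k\text{ odd}}\frac{b(k/2^{j-1})}{\lambda_k}L_k(\xi,\cdot),
\qquad
G_{j,\xi}(x,y)=\frac{2y\,\varphi_{j,\xi}(x)}{f_X(x)},
\]
and the empirical mean and variance
\[
\hb_{j,\xi}=\frac1n\sum_{i=1}^nG_{j,\xi}(x_i,y_i),\qquad
\hs_{j,\xi}^2=\frac1{n-1}\sum_{i=1}^n\left(G_{j,\xi}(x_i,y_i)-\hb_{j,\xi}\right)^2 .
\]

\subsection{Nonlinear estimator with data-driven thresholds}
Put $t_n=\sqrt{\log n/n}$ and $\eps=B_X^{1/2}t_n$. For a fixed $c_0\ge1$, choose an integer $J\ge0$ and nonrandom numbers $M_{j,\xi}$ such that
\begin{equation}\label{etune}
c_0^{-1}\le2^{J\kappa}\eps\le c_0,\qquad
|G_{j,\xi}(X,Y)-\beta_{j,\xi}|\le M_{j,\xi}\le c_0B_X2^{j\kappa}\quad\text{a.s.}
\end{equation}
By Lemma \ref{lprel}, the second condition covers the choices made in \cite{GLP}, namely $2\|G_{j,\xi}\|_\infty$ and its upper bound of order $B_X2^{j\kappa}$. The thresholds and the estimator of \cite{GLP} are
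\begin{gather*}
T_{j,\xi}=2\sqrt{2\gamma}\,t_n\hs_{j,\xi}+\frac{28}{3}M_{j,\xi}\frac{\gamma\log n}{n-1},\\
\hfm=\sum_{j=1}^J\sum_{\xi\in\Xi_j}\hb_{j,\xi}\ind_{|\hb_{j,\xi}|>T_{j,\xi}}\psi_{j,\xi},\qquad\hf=2\big(\hfm\vee0\big).
\end{gather*}

\begin{theorem}\label{tmain}
Let Assumption \ref{ass} and \eqref{etune} hold, let $s>m/r$, and set $\alpha=(s-m/r)/\kappa$. In both zones, for $1\le p\le\infty$, $1\le z\le2\gamma$, $M>0$, and $n\ge2$,
\begin{equation}\label{emain}
\sup_{\fb\in B^s_{r,q}(M)\cap\mathcal{D}}\left(\E\big\|\hf-\fb\big\|_p^z\right)^{1/z}\lesssim M^{1-\mu}\eps^{\mu}\left(1\vee M\eps^{\alpha}\right)^{\mu}.
\end{equation}
\end{theorem}

The last factor equals $1$ for large $n$. In particular we recover the bounds of Gautier and Le Pennec.

\begin{corollary}[Theorem 9 of \cite{GLP}]\label{cmain}
Let Assumption \ref{ass} and \eqref{etune} hold and let $s>m/r$. For $n$ large enough, uniformly over $\fb\in B^s_{r,q}(M)\cap\mathcal{D}$:
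\begin{enumerate}[\textup{(}i\textup{)}]
\item if $p=\infty$, $z>1$, and $\gamma>z/2+1$, then
\[
\E\big\|\hf-\fb\big\|_\infty^z\le\tilde c\,(\log n)^{z-1}M^r(B_Xt_n)^{\mu z};
\]
\item if $p<\infty$ and $\gamma>p/2$, then
\[
\E\big\|\hf-\fb\big\|_p^p\le\tilde c\,(\log n)^{p-1}M^\varpi(B_Xt_n)^{\mu p},
\]
with $\varpi=r$ in the dense zone and any fixed $\varpi>p(\kappa-m/p)/(s+\kappa-m/r)$ in the sparse zone.
\end{enumerate}
The constant $\tilde c$ does not depend on $n$, $M$, or $f_X$. If it is allowed to depend on $M$, the bounds hold for all $n\ge2$.
\end{corollary}

When $r=\infty$, the factor $M^r$ is to be read as the finite power of $M$ given by \eqref{emain}. The range of $n$ is left implicit in \cite{GLP}. Section \ref{srange} shows that (i) and (ii) cannot hold with one constant for all $n$ and all $M$, so nothing is lost in the formulation above.

Theorem \ref{tmain} shows that the factors $(\log n)^{z-1}$ and $(\log n)^{p-1}$ can be dropped, that $B_X$ can be replaced by $B_X^{1/2}$, and that $\gamma\ge z/2$ suffices for every loss. In the sparse zone its order in $n$ is that of the lower bound stated in Theorem 8 of \cite{GLP}. The lower bounds are a separate result, which we neither use nor reprove.

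\section{Appendix}
We repeatedly use
\begin{equation}\label{esize}
\eps\lesssim1,\qquad2^{Jm}\lesssim\eps^{-1},\qquad B_X\gtrsim1,\qquad M\gtrsim1 .
\end{equation}
The first two bounds follow from \eqref{etune} and $m<\kappa$, and the third from $1=\int f_X\,d\sigma\ge\sigma(H^+)/B_X$. The fourth holds whenever $B^s_{r,q}(M)$ contains a density, because all densities have the same positive coefficient at level $0$.

\subsection{A preliminary lemma}
\begin{lemma}\label{lprel}
The variable $G=G_{j,\xi}(X,Y)$ satisfies $\E G=\beta_{j,\xi}$, $\E G^2\lesssim B_X2^{2j\nu}$, and $|G|\lesssim B_X2^{j\kappa}$ a.s.
\end{lemma}
\noindent{\bf Proof.} Drop the indices. The functions $\varphi$ and $\cK\fb$ are odd and $\cK\varphi=\psi^-$, so
\[
\E G=2\int_{H^+}\varphi\,\cK\fb\,d\sigma=\langle\varphi,\cK\fb\rangle=\langle\psi^-,\fb\rangle=\langle\psi,\fb^-\rangle .
\]
Only degrees $k\le2^j$ occur in $\varphi$. Hence \eqref{eadd} and \eqref{eeig} give $\|\varphi\|_\infty\lesssim2^{-jm/2}2^{j\nu}2^{jm}=2^{j\kappa}$ and, by orthogonality, $\|\varphi\|_2^2\lesssim2^{-jm}2^{2j\nu}2^{jm}=2^{2j\nu}$. Finally, $|G|\le2B_X\|\varphi\|_\infty$ and $\E G^2\le4B_X\|\varphi\|_2^2$.\hfill$\square$

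\subsection{Bernstein inequality and the thresholds}
We use Bernstein's inequality in the following form (Theorem 2.10 of \cite{BLM}). If $\overline U$ is the mean of $n$ independent copies of a square integrable variable $U\le L$, where $L\ge0$, then for $h>0$
\begin{equation}\label{ebern}
\Prob\left(\overline U-\E U>h\sqrt{\E U^2}+Lh^2/6\right)\le e^{-nh^2/2}.
\end{equation}

\begin{lemma}\label{levent}
There is an event $\Omega$ with $\Prob(\Omega^c)\lesssim\eps^{-1}n^{-7\gamma/2}$ on which, for all $1\le j\le J$ and $\xi\in\Xi_j$,
\[
\big|\hb_{j,\xi}-\beta_{j,\xi}\big|\le\tfrac{19}{20}T_{j,\xi}\qquad\text{and}\qquad T_{j,\xi}\lesssim\eps2^{j\nu}.
\]
\end{lemma}
\noindent{\bf Proof.} Let $h=\sqrt{7\gamma}\,t_n$. If $h>1/100$, then $n\lesssim1$ and $\Omega=\emptyset$ will do. Assume $h\le1/100$, fix $(j,\xi)$, and drop the indices. Put $W=G-\E G$, $v^2=\E W^2$, and $L=M_{j,\xi}$, so that $\E W^4\le L^2v^2$. Let $Z$ and $V$ be the empirical means of $W$ and $W^2$; thus $Z=\hb_{j,\xi}-\beta_{j,\xi}$.

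Apply \eqref{ebern} to $\pm W\le L$, to $-W^2\le0$, and to $W^2\le L^2$. Outside an event of probability at most $4n^{-7\gamma/2}$,
\[
|Z|\le hv+Lh^2/6,\qquad v^2-hLv\le V\le v^2+hLv+L^2h^2/6 .
\]
The bounds on $V$ imply $|\sqrt V-v|\le hL$. Since $V=\frac{n-1}{n}\hs^2+Z^2$, we deduce
\begin{equation}\label{evar}
v\le\hs+|Z|+hL,\qquad\hs\le\sqrt2\,(v+hL).
\end{equation}
Insert the first of these in the bound on $|Z|$. As $T\ge\sqrt{8/7}\,h\hs+\frac87\cdot\frac76Lh^2$, we get
\[
(1-h)|Z|\le h\hs+\tfrac76Lh^2\le\sqrt{7/8}\;T,
\]
hence $|Z|\le\frac{19}{20}T$. The second bound in \eqref{evar}, Lemma \ref{lprel}, \eqref{etune}, and \eqref{esize} give
\[
T\lesssim t_nv+t_n^2L\lesssim\eps2^{j\nu}\big(1+\eps2^{jm/2}\big)\lesssim\eps2^{j\nu}.
\]
There are $\lesssim2^{Jm}\lesssim\eps^{-1}$ pairs $(j,\xi)$, and a union bound concludes.\hfill$\square$

\subsection{A deterministic inequality}
\begin{lemma}\label{linterp}
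Let $\delta,M>0$ and let the functions $(g_j)_{j\ge1}$ on $\Sd$ satisfy
\[
{\rm(a)}\ \left\|\left(2^{js}\|g_j\|_r\right)_j\right\|_{\ell^q}\lesssim M,\qquad
{\rm(b)}\ \|g_j\|_\infty\lesssim M2^{-j(s-m/r)},\qquad
{\rm(c)}\ \|g_j\|_\infty\lesssim\delta2^{j\kappa}.
\]
Then, in both zones, $\big\|\sum_jg_j\big\|_p\lesssim M^{1-\mu}\delta^\mu$.
\end{lemma}
\noindent{\bf Proof.} For fixed $u,w>0$ and all $A,D\ge0$, cutting the sum where the two sequences cross gives
\begin{equation}\label{egeo}
\sum_j\left(A2^{ju}\right)\wedge\left(D2^{-jw}\right)\lesssim A^{w/(u+w)}D^{u/(u+w)}.
\end{equation}
By H\"older's inequality $\|g_j\|_p\lesssim\|g_j\|_r^\theta\|g_j\|_\infty^{1-\theta}$, and also $\|g_j\|_p\lesssim\|g_j\|_\infty$. With $s'=s-(1-\theta)m/r>0$, the hypotheses therefore yield
\begin{equation}\label{ethree}
\|g_j\|_p\lesssim\left(\delta2^{j\kappa}\right)\wedge\left(M^\theta\delta^{1-\theta}2^{-j\eta}\right)\wedge\big(M2^{-js'}\big).
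\end{equation}
Each of these bounds is homogeneous of degree one in $(M,\delta)$, so it is enough to track one exponent.

\smallskip
\noindent{\em The case $\eta>0$.} Apply \eqref{egeo} to the first two terms of \eqref{ethree}. Here $u+w=\kappa+\eta=\theta(s+\kappa)$, and the exponent of $M$ is $\kappa/(s+\kappa)=1-\mu$.

\smallskip
\noindent{\em The case $\eta<0$.} Apply \eqref{egeo} to the last two terms. Here $s'=s-m(1/r-1/p)$ and $u+w=s'-\eta=(1-\theta)(s+\kappa-m/r)$, and the exponent of $\delta$ is $s'/(s+\kappa-m/r)=\mu$.

\smallskip
\noindent{\em The case $\eta=0$ and $q\le r$.} Now $r/p=\theta=\kappa/(s+\kappa)=1-\mu$. The function $F=\sup_j2^{js}|g_j|$ satisfies $\|F\|_r^r\le\sum_j2^{jsr}\|g_j\|_r^r\lesssim M^r$. At each point $|g_j|\lesssim(\delta2^{j\kappa})\wedge(F2^{-js})$, so \eqref{egeo} gives $\sum_j|g_j|\lesssim\delta^\mu F^{r/p}$. Take $\xL^p$ norms.\hfill$\square$

\subsection{Proof of Theorem \ref{tmain}}
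By Jensen's inequality we may take $z=2\gamma$. Since Besov bodies grow with $q$, we may take $q=r$ if $\eta=0$ and $q=\infty$ otherwise. The second norm in (N3) is invariant under $x\mapsto-x$, so $\|\fb^-\|_{B^s_{r,q}}\lesssim M$.

Let $e_{j,\xi}=\hb_{j,\xi}\ind_{|\hb_{j,\xi}|>T_{j,\xi}}-\beta_{j,\xi}$ for $j\le J$, and $e_{j,\xi}=-\beta_{j,\xi}$ for $j>J$. Put $e_j=\sum_{\xi}e_{j,\xi}\psi_{j,\xi}$. With $\Omega$ from Lemma \ref{levent}, (N2) gives
\[
\hfm-\fb^-=\sum_{j\ge1}g_j+R,\qquad
g_j=\begin{cases}\ind_\Omega\,e_j&\text{if }j\le J,\\ e_j&\text{if }j>J,\end{cases}
\qquad R=\ind_{\Omega^c}\sum_{j\le J}e_j .
\]

\noindent{\em The terms $g_j$.} On $\Omega$ and for $j\le J$,
\begin{equation}\label{eshrink}
|e_{j,\xi}|\le19\left(|\beta_{j,\xi}|\wedge T_{j,\xi}\right).
\end{equation}
Indeed, if the coefficient is discarded, then $|e_{j,\xi}|=|\beta_{j,\xi}|\le2T_{j,\xi}$. If it is kept, then $|e_{j,\xi}|\le\frac{19}{20}T_{j,\xi}$ and $|\beta_{j,\xi}|\ge\frac1{20}T_{j,\xi}$.

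Thus, for every $j$ and every outcome, the coefficients defining $g_j$ are at most $19|\beta_{j,\xi}|$ in absolute value. By (N1) and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^r}$, conditions (a) and (b) of Lemma \ref{linterp} hold; in particular the series converges uniformly. For $j\le J$, (N1), \eqref{eshrink}, and Lemma \ref{levent} give $\|g_j\|_\infty\lesssim2^{jm/2}\eps2^{j\nu}=\eps2^{j\kappa}$. For $j>J$, (b) and \eqref{etune} give $\|g_j\|_\infty\lesssim M\eps^\alpha\lesssim M\eps^{1+\alpha}2^{j\kappa}$. So (c) holds with $\delta=\eps(1\vee M\eps^\alpha)$, and
\[
\Big\|\sum_jg_j\Big\|_p\lesssim M^{1-\mu}\delta^\mu .
\]

\noindent{\em The term $R$.} By Lemma \ref{lprel}, $|e_{j,\xi}|\lesssim B_X2^{j\kappa}$ a.s. Hence (N1) gives $\|R\|_\infty\lesssim B_X2^{J(\kappa+m/2)}\ind_{\Omega^c}\lesssim B_X\eps^{-3/2}\ind_{\Omega^c}$. Using $z=2\gamma\ge1$ and \eqref{esize},
\[
\left(\E\|R\|_p^z\right)^{1/z}\lesssim B_X\eps^{-3/2}\,\Prob(\Omega^c)^{1/z}\lesssim B_X\eps^{-5/2}n^{-7/4}=\frac{\eps}{B_X^{3/4}(\log n)^{7/4}}\lesssim\eps\lesssim M^{1-\mu}\delta^\mu .
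\]
Adding the two bounds and using \eqref{eplug} proves \eqref{emain}.\hfill$\square$

\subsection{Proof of Corollary \ref{cmain}}
Take $z=p$ in (ii), so that $z\le2\gamma$ in both parts. By \eqref{esize}, $\eps\lesssim B_Xt_n$. Once $M\eps^\alpha\le1$, Theorem \ref{tmain} bounds the risk by a constant times $M^{(1-\mu)z}(B_Xt_n)^{\mu z}$.

For (i), $M^{(1-\mu)z}\le M^r(\log n)^{z-1}$ when $n$ is large, because $z>1$. For (ii), $(1-\mu)p$ equals $p\kappa/(s+\kappa)\le r$ in the dense zone and $p(\kappa-m/p)/(s+\kappa-m/r)$ in the sparse zone. It is thus at most $\varpi$, and we conclude with $M\gtrsim1$. Finally, for every $n\ge2$ the right-hand side of \eqref{emain} is $\lesssim M\eps^\mu$, which gives the last assertion.\hfill$\square$

\subsection{On the range of $n$ in Corollary \ref{cmain}}\label{srange}
This remark is not used in the proofs. Take $X$ uniform on $H^+$, $r=q=1$, and $s=\kappa$. Let $\fb$ be a fixed smooth bump, rescaled to a density on a cap of radius $\rho2^{-J}$. For fixed $\rho$, Jackson's inequality gives $E_{2^j}(\fb)_1\lesssim1\wedge2^{2d(J-j)}$, so by (N3) we can take $M\simeq2^{J\kappa}\simeq t_n^{-1}$.

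Since $\|\fb^-\|_1=1$, the Cauchy--Schwarz inequality gives $\|\fb^-\|_2\gtrsim\rho^{-m/2}2^{Jm/2}$. By \eqref{eadd}, the projection of $\fb^-$ on degrees at most $2^J$ has $\xL^2$ norm $\lesssim2^{Jm/2}$, uniformly in $\rho$. The odd part of $\hf$ is $\hfm$, which has degree at most $2^J$. For $\rho$ small enough we therefore have $\|\hf-\fb\|_2\gtrsim2^{Jm/2}$ for every sample.

The left-hand side of (ii) with $p=2$ is then $\gtrsim2^{Jm}$, while the right-hand side is $O(\tilde c\log n)$. The left-hand side of (i) with $z=4$ is $\gtrsim2^{2Jm}$, while the right-hand side is $O(\tilde c\,2^{J\kappa}\log^3n)$, and $\kappa<2m$. Hence, in these two displays, either $\tilde c$ or the smallest admissible $n$ has to depend on $M$. The bound \eqref{emain} needs no such proviso.

\end{document}
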